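# Exotic symplectic caps without a surgery formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etnyre, Min and Mukherjee proved that a contact 3-manifold with non-zero Heegaard Floer contact invariant has infinitely many simply connected symplectic caps that are homeomorphic but pairwise non-diffeomorphic. We give a short proof that uses neither a knot surgery formula nor twisted or perturbed Floer homology. The boundary of the nucleus of the K3 surface has one-dimensional reduced Floer homology. As a result, the definition of the mixed invariant already provides the only gluing formula needed.

## 1. Introduction

A *cap* of a contact 3-manifold $(Y,\xi)$ is a compact symplectic 4-manifold with oriented boundary $-Y$, whose boundary is strongly concave and induces $\xi$. We prove the main theorem of [EMM], which is Theorem 1.1 there.

**Theorem (Etnyre–Min–Mukherjee).** *Let $(Y,\xi)$ be a closed connected contact 3-manifold with $c^+(\xi)\neq0$. There is a compact simply connected 4-manifold $X$ with $\partial X=-Y$ that admits infinitely many pairwise non-diffeomorphic smooth structures, each carrying a symplectic form that makes it a cap of $(Y,\xi)$.*

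As in [EMM], Floer homology has coefficients in $\mathbb F=\mathbb Z/2$. Diffeomorphisms are not required to fix the boundary or to preserve orientation. The case of a contact structure on $-Y$ is the same statement applied to $-Y$.

### Previous work

Gompf [G1] introduced nuclei and found infinitely many smooth structures on them. Yasui [Ya] did the same for every 4-manifold that contains a nucleus and embeds in a closed manifold with $b^+>1$ and non-zero Seiberg–Witten invariant. This applies to fillable boundaries, but the hypothesis $c^+(\xi)\ne0$ does not supply such an embedding.

The only proof of the full theorem that I know is the one in [EMM]. It computes the effect of knot surgery on the whole Ozsváth–Szabó polynomial of a manifold with boundary, by extending the formula of Juhász and Zemke [JZ]. Mark [Ma] had proved an earlier relative knot surgery formula.

In later work, Iida, Mukherjee and Taniguchi [IMT] study exotic fillings using Bauer–Furuta type invariants. Kasuya and Oba [KO] construct infinitely many caps of any contact 3-manifold, but these are distinguished by $b^+$.

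### What is new

The proof is new; the theorem is not. As in [EMM], we put a nucleus $N$ in a cap and do knot surgery inside $N$. There are three simplifications.

1. **There is no surgery formula.** The formula in [EMM] requires perturbed Floer homology over Novikov rings, its naturality and duality, and the main computation of [JZ]. All of this is replaced by the fact that $HF_{\rm red}(\partial N)\cong\mathbb F$.
2. **There is no polynomial algebra.** To control arbitrary diffeomorphisms, [EMM] counts irreducible factors in a group ring. We only need two basic classes whose difference is highly divisible.
3. **The cap is simpler.** We need some non-zero invariant, but need not know its $\mathrm{Spin}^c$ structure. This removes the intermediate cobordism to a homology sphere and the monodromy manipulations that produce it.

The first two points are the short proof of Proposition 2. No result of [EMM], [JZ], [Ma] or [Ya] is used. We do not recover the surgery formula itself, which the theorem does not require.

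Cutting along $\partial N$ goes back to Gompf [G1] and, in Seiberg–Witten theory, to Stipsicz and Szabó [SS]. Inserting a Stein nucleus follows [Ya] and [EMM]. The non-vanishing argument in Proposition 3 is adapted from Plamenevskaya [Pl, proof of Lemma 1].

## 2. Standard results

Manifolds are connected and oriented.

### Mixed invariants

We recall the definition from [OS3]. A cobordism $W$ with a $\mathrm{Spin}^c$ structure $\mathfrak s$ induces maps $F^\pm_{W,\mathfrak s}$. We write $F^+_W=\sum_{\mathfrak s}F^+_{W,\mathfrak s}$. The finite-dimensional space $HF_{\rm red}(M)$ is both the $U$-power torsion submodule of $HF^-(M)$ and a quotient of $HF^+(M)$. If $b^+(W)>0$, then $F^-_{W,\mathfrak s}$ takes values in $HF_{\rm red}$, and $F^+_{W,\mathfrak s}$ factors through $HF_{\rm red}$ [OS3, Lemma 8.2].

Let $X$ be a compact 4-manifold with connected boundary and $b^+(X)\geq2$. A closed manifold is included by first deleting a ball. An *admissible cut* is a decomposition $X=A\cup_M B$ such that $\partial X\subset B$, both pieces have $b^+>0$, and $H_2(M)\to H_2(X)$ is zero. Puncture $A$ to obtain a cobordism from $S^3$ to $M$. With $\theta$ the top generator of $HF^-(S^3)$, put

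$$
\Phi_{X,\mathfrak s}=F^+_{B,\mathfrak s|B}\bigl(F^-_{A,\mathfrak s|A}(\theta)\bigr)\in HF^+(\partial X), \tag{1}
$$

where the composition passes through $HF_{\rm red}(M)$. Admissible cuts exist, and $\Phi$ does not depend on the cut [OS3, §8].

Call $\mathfrak s$ **basic** if $\Phi_{X,\mathfrak s}\ne0$. This property is preserved by orientation-preserving diffeomorphisms.

There are only **finitely many** basic structures. Indeed, [OS3, Theorem 3.3] says that, for fixed $x$ and $d$, each of the conditions

$$
F^+_{B,\mathfrak u}(x)\ne0,\qquad F^-_{A,\mathfrak t}(\theta)\notin U^dHF^-(M)
$$

holds for only finitely many $\mathfrak u$ and $\mathfrak t$, respectively. Moreover, $HF_{\rm red}(M)$ is finite and meets $U^dHF^-(M)$ trivially for large $d$, and $\mathfrak s$ is determined by its restrictions to $A$ and $B$.

If $W$ is a cobordism starting at $\partial X$, an admissible cut of $X$ is also one of $X\cup W$. The composition law [OS3, Theorem 3.4] therefore gives

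$$
F^+_W(\Phi_{X,\mathfrak s})=\sum_{\mathfrak s'|X=\mathfrak s}\Phi_{X\cup W,\mathfrak s'}. \tag{2}
$$

### Quoted theorems

All Lefschetz fibrations below have non-separating vanishing cycles.

**(A) Non-vanishing** [OS2, Theorems 1.1 and 5.1]. Let $Z$ be closed with $b^+(Z)\ge2$. If $Z$ is symplectic, its canonical $\mathrm{Spin}^c$ structure is basic. If $Z\to S^2$ is a Lefschetz fibration with fibre $P$ of genus $g\ge2$, its canonical $\mathrm{Spin}^c$ structure is basic, and is the only basic structure with $\langle c_1,P\rangle=2-2g$.

**(B) Two one-dimensional groups.** First, $HF_{\rm red}(-\Sigma(2,3,11))\cong\mathbb F$ [OS1, §8]. This manifold is $1/2$-surgery on the right-handed trefoil. Second, if $M$ fibres over $S^1$ with fibre $P$ of genus $g\geq2$, then the part of $HF^+(M)$ with $\langle c_1,P\rangle=2-2g$ is $\mathbb F$ [OS2, §5].

**(C) The contact invariant.** By Giroux [Gi], a contact manifold $(Y',\xi')$ has a supporting open book with connected binding and page genus $g\ge2$. Attaching a 2-handle along the binding with the page framing gives a cobordism $H$ from $Y'$ to a surface bundle $Y_0$ with fibre $P$. Regard $H$ as a cobordism from $-Y_0$ to $-Y'$. For the appropriate orientation of $P$, the generator $c\in HF^+(-Y_0)$ given by (B) satisfies

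$$F^+_H(c)=c^+(\xi')$$

[OS4, Proposition 3.1].

Suppose $W$ is a cobordism from $(Y,\xi)$ to $(Y',\xi')$ made of Weinstein 1- and 2-handles. Regarded as a cobordism from $-Y'$ to $-Y$, it satisfies

$$F^+_W(c^+(\xi'))=c^+(\xi).$$

For 2-handles see [OS4, Theorem 4.2] and [Gh, Lemma 2.11]. The case of a 1-handle follows by composing with a cancelling Weinstein 2-handle, since the composite is a product.

**(D) Capping** [El, Theorem 1.1 and §3]. With $H$ as in (C), let $L\to D^2$ be a Lefschetz fibration bounding the bundle $-Y_0$, with $H_1(L)=0$. A symplectic form on a manifold $W$ with convex boundary component $(Y',\xi')$ extends over $W\cup H\cup L$.

**(E) Symplectic sum** [G2, Theorem 1.4]. Suppose two symplectic 4-manifolds contain, in their interiors, symplectic tori of square zero and equal area. Form their fibre sum using any normal framings and any orientation-preserving identification of the tori. The sum has a symplectic form that agrees with the given forms outside small neighbourhoods of the tori.

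**(F) Topological classification** [Fr], [Bo]. Suppose two compact simply connected smooth 4-manifolds have isomorphic intersection forms and the same integral homology sphere as boundary. Then the identity of the boundary extends to a homeomorphism between them.

## 3. The nucleus and its knotted copies

Let $E$ be an elliptic K3 surface with a section $S$ and a cusp fibre. It is Kähler, with $c_1(E)=0$ and $b^+(E)=3$. The *nucleus* $N\subset E$ is a regular neighbourhood of the union of $S$ and the cusp fibre. Let $T\subset N$ be a regular fibre.

We recall the topology of $N$ from [G1] and [GS]. It is obtained from $T\times D^2$ by attaching three 2-handles. Two are attached along the two circle factors of $T$, in different boundary fibres, with framing $-1$. The third is attached along $\{\mathrm{pt}\}\times\partial D^2$ with framing $-2$. These framings are measured against the product framings.

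The manifold $N$ is simply connected. The group $H_2(N)$ has basis $T,S$, with

$$T^2=0,\qquad T\cdot S=1,\qquad S^2=-2.$$

Its boundary is the homology sphere $\Sigma:=-\Sigma(2,3,11)$. Thus $b^+(N)=1$ and $b^+(E\setminus N)=2$.

We use the knot surgery construction of Fintushel and Stern [FS]. For $n\ge1$, let $K_n$ be the $(2,2n+1)$ torus knot and let $M_n$ be its zero surgery. Then $M_n$ fibres over $S^1$ with fibre $G_n$ of genus $n$. The core $m$ of the surgery solid torus is a section. Thurston's construction [Th] gives $S^1\times M_n$ a symplectic form for which $G_n$ and the square-zero torus $S^1\times m$ are symplectic.

Fix gluing data as in (E), and define

$$N_n=N\,\#_{T=S^1\times m}\,(S^1\times M_n).$$

If a 4-manifold $V$ contains $N$ in its interior, write $V_n$ for the result of replacing $N$ by $N_n$. After scaling Thurston's form, (E) shows that $E_n$ is symplectic. Let $\mathfrak k_n$ be its canonical $\mathrm{Spin}^c$ structure.

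The following lemma is standard. We include the proof for completeness.

**Lemma 1.** *The identity of $\Sigma$ extends to a homeomorphism $N_n\to N$. The restriction of $c_1(\mathfrak k_n)$ to $N_n$ is $2n$ times a primitive class.*

*Proof.* The group $\pi_1(N\setminus T)$ is normally generated by a meridian of $T$. This meridian bounds a disc in $S\setminus T$, so the group is trivial. The other piece of $N_n$ is $S^1\times(S^3\setminus\nu K_n)$, whose fundamental group is normally generated by loops in its boundary. Van Kampen's theorem gives $\pi_1(N_n)=1$. Since $\chi(N_n)=\chi(N)=3$ and the boundary is connected, $H_2(N_n)\cong\mathbb Z^2$.

Let $T'$ be a parallel copy of $T$. We may assume that $S$ and $G_n$ each meet the neighbourhood of the relevant torus in one normal disc, over corresponding points. They then glue to a surface $S_n=S\#G_n\subset N_n$, and

$$(T')^2=0,\qquad T'\cdot S_n=1,\qquad S_n^2=S^2+G_n^2=-2.$$

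This intersection matrix is unimodular, so $T',S_n$ is a basis. It is also the matrix of $N$, so (F) gives the homeomorphism.

Since $c_1(E)=0$, we have $\langle c_1(\mathfrak k_n),T'\rangle=0$. Forming $S_n$ replaces two normal discs by an annulus. Over each of these pieces, the ambient tangent bundle is the sum of the tangent bundle of the piece and the trivial line bundle tangent to the torus. The replacement therefore lowers the Chern number by $2$. As $c_1(S^1\times M_n)$ evaluates to $2-2n$ on $G_n$, we get

$$\langle c_1(\mathfrak k_n),S_n\rangle=0+(2-2n)-2=-2n.\qquad\square$$

## 4. Distinguishing the smooth structures

**Proposition 2.** *Let $X$ be a compact simply connected 4-manifold with connected boundary and $b^+(X)\ge2$. Suppose $X$ contains $N$ in its interior and has a basic $\mathrm{Spin}^c$ structure. Then every $X_n$ is homeomorphic to $X$, and each diffeomorphism type occurs only finitely often among the $X_n$.*

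*Proof.* Write $X=N\cup_\Sigma C$, so that $X_n=N_n\cup_\Sigma C$. The homeomorphism of Lemma 1 extends by the identity on $C$. In each of $X$, $X_n$ and $E_n$, the homology sphere $\Sigma$ has $b^+>0$ on both sides. It is therefore an admissible cut in all three.

By (B), $HF_{\rm red}(\Sigma)$ has exactly one non-zero element $x$. Let $\mathfrak s$ be basic on $X$. Formula (1) for $X$ forces

$$F^+_{C,\mathfrak s|C}(x)\ne0.$$

Let $\mathfrak k_n^+=\mathfrak k_n$, and let $\mathfrak k_n^-$ be its conjugate. These are the canonical structures of symplectic forms $\omega$ and $-\omega$ on $E_n$, so both are basic by (A). Formula (1) for $E_n$ forces

$$F^-_{N_n,\mathfrak k_n^\pm|N_n}(\theta)=x.$$

Glue $\mathfrak k_n^\pm|N_n$ to $\mathfrak s|C$ along $\Sigma$, obtaining $\mathrm{Spin}^c$ structures $\mathfrak s_n^\pm$ on $X_n$. Formula (1) for $X_n$ now reads

$$\Phi_{X_n,\mathfrak s_n^\pm}=F^+_{C,\mathfrak s|C}(x)\ne0.$$

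So both $\mathfrak s_n^\pm$ are basic. In the free abelian group $H^2(X_n)=H^2(N_n)\oplus H^2(C)$ we have

$$c_1(\mathfrak s_n^+)-c_1(\mathfrak s_n^-)=\bigl(2c_1(\mathfrak k_n)|_{N_n},\,0\bigr).$$

By Lemma 1, this class has divisibility $4n$.

Let $D(X_n)$ be the set of divisibilities of the non-zero differences $c_1(\mathfrak t)-c_1(\mathfrak t')$, with $\mathfrak t,\mathfrak t'$ basic on $X_n$. This set is finite, depends only on the oriented diffeomorphism type of $X_n$, and contains $4n$. Hence each oriented type occurs for only finitely many $n$. An unoriented type comprises at most two oriented types. $\square$

## 5. A cap containing the nucleus

**Proposition 3.** *If $c^+(\xi)\neq0$, then $(Y,\xi)$ has a simply connected cap $X$ with $b^+(X)\ge2$ that has a basic $\mathrm{Spin}^c$ structure and contains $N$ in its interior, with $T$ Lagrangian.*

*Proof.* **Step 1: the nucleus.** Identify $T\times D^2$ with the unit disc cotangent bundle of $T=\mathbb R^2/\mathbb Z^2$. Its boundary has contact form $\cos\varphi\,dx+\sin\varphi\,dy$. The three attaching circles of §3 can be taken to be the disjoint Legendrian curves

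$$\{y=0,\ \varphi=\pi/2\},\qquad \{x=0,\ \varphi=0\},\qquad \{x=y=1/2\}.$$

The contact planes are constant along the first two curves and make one left-handed turn along the third. Weinstein handles along these curves therefore have framings $-1,-1,-2$. So $N$ is a Weinstein domain in which the zero section $T$ is Lagrangian.

Join $N$ by a Weinstein 1-handle to the convex end of a piece $[0,1]\times Y$ of the symplectization. This gives a Weinstein cobordism $W$ from $(Y,\xi)$ to a contact manifold $(Y',\xi')$. The joining handle cancels the 0-handle of $N$, so $W$ is made of 1- and 2-handles.

**Step 2: the cap.** Take $H$, $Y_0$, $P$ and $c$ for $(Y',\xi')$ as in (C). The mapping class group of the closed surface $P$ is generated as a monoid by right-handed Dehn twists along non-separating curves [OS2, §2.1]. Thus every $P$-bundle over $S^1$ bounds a Lefschetz fibration over $D^2$. Moreover, its monodromy word can begin with any prescribed word in such twists, since the remaining factor is again a product of them.

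Let $a_1,b_1,\dots,a_g,b_g$ be standard generating curves on $P$. Choose such a fibration $L$ bounding $-Y_0$ whose word begins with

$$(t_{a_1}t_{b_1})^{12}\;t_{a_2}t_{b_2}\cdots t_{a_g}t_{b_g}.$$

The vanishing cycles normally generate $\pi_1(P)$, so $\pi_1(L)=1$. The word $(t_{a_1}t_{b_1})^{12}$, on a punctured torus neighbourhood of $a_1\cup b_1$, describes the complement in $E$ of a neighbourhood of a regular fibre and a section. So $L$ contains a copy of $E\setminus N$, and $b^+(L)\ge2$.

By (D), the manifold

$$X=L\cup H\cup W$$

is a cap of $(Y,\xi)$. It contains $N$ with $T$ Lagrangian, and $b^+(X)\geq2$. It is obtained from $L$ by attaching 2- and 3-handles, so it is simply connected.

**Step 3: non-vanishing.** Choose any Lefschetz fibration $L'\to D^2$ bounding $Y_0$. Then $Z=L\cup L'$ is a Lefschetz fibration over $S^2$ with $b^+(Z)\geq2$. Let $\mathfrak k$ be its canonical $\mathrm{Spin}^c$ structure. Every extension of $\mathfrak k|L$ to $Z$ has $\langle c_1,P\rangle=2-2g$. Regarding the punctured $L'$ as a cobordism from $-Y_0$ to $S^3$, we get from (2) and (A)

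$$F^+_{L'}(\Phi_{L,\mathfrak k|L})=\Phi_{Z,\mathfrak k}\ne0.$$

So $\Phi_{L,\mathfrak k|L}$ is a non-zero element of the one-dimensional part of $HF^+(-Y_0)$ described in (B). It must equal $c$. Now (2) and (C) give

$$
\sum_{\mathfrak s|L=\mathfrak k|L}\Phi_{X,\mathfrak s}
=F^+_WF^+_H(c)=F^+_W(c^+(\xi'))=c^+(\xi)\ne0.
$$

Hence some $\mathfrak s$ is basic. $\square$

## 6. Proof of the theorem

Let $(X,\omega)$ be the cap of Proposition 3. We make $T$ symplectic as in [G2, Lemma 1.6]. A Thom form of $S$ is closed, is supported in the interior of $N$, and has integral $1$ over $T$. Adding an exact form supported near $T$, we obtain a closed form $\eta$ that restricts to a positive area form on $T$.

For small $\varepsilon>0$, the form $\omega+\varepsilon\eta$ is symplectic and equals $\omega$ near $\partial X$. It is positive on $T$ because $\omega|_T=0$. By (E), each $X_n$ has a symplectic form equal to $\omega$ near the boundary, so each $X_n$ is a cap of $(Y,\xi)$.

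By Proposition 2, the $X_n$ are all homeomorphic to $X$, and an infinite subfamily is pairwise non-diffeomorphic. Transporting their smooth and symplectic structures to $X$ proves the theorem. $\square$
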